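\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\PP{{\bf P}}
\def\Fl{{\mathrm{Fl}}}
\def\U{{\mathcal U}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Upper bounds in real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider Schubert problems given by one real flag and two complex
conjugate flags. For every $N\geq2$ we construct such a problem on a
two-step flag manifold, with $N^2+1$ complex solutions and full symmetric
monodromy group, whose possible numbers of real solutions are exactly
$N-1,N+1,\ldots,5N-5$. So for $N\geq4$ no choice of such flags makes all
solutions real. The obstruction comes from holomorphic dynamics. A second
construction gives problems with $d^2$ solutions of which exactly $d$ are
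always real.
\end{abstract}

\section{Introduction}

We count the real points of intersections of Schubert varieties
\begin{equation}\label{int}
\Omega_1(F^1)\cap\ldots\cap\Omega_r(F^r)
\end{equation}
whose data are symmetric under complex conjugation. Much is known about
lower bounds for this count. Our subject is upper bounds which hold for all
positions of the flags.

We begin with the definitions. Let $G(k,n)$ be the Grassmannian of
$k$-subspaces of $\C^n$, and $\Fl(a,b;n)$ the manifold of pairs
$V\subset W\subset\C^n$ with $\dim V=a$ and $\dim W=b$. Let
$F=(F_1\subset\ldots\subset F_n)$ be a complete flag. A {\em Schubert
variety} $\Omega(F)$ in either manifold is a closed irreducible subvariety
invariant under the stabilizer of $F$ in $GL(n,\C)$. The rule
$\Omega(gF)=g\Omega(F)$ defines it for all flags, and we call $\Omega$ a
{\em Schubert condition}. A {\em Schubert problem} is a list of conditions
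whose codimensions add up to the dimension of the manifold. A choice of
flags is an {\em instance} of the problem, and the points of (\ref{int}) are
its {\em solutions}.

All general instances have the same finite number $d$ of solutions
\cite{Kleiman}. An instance with exactly $d$ solutions will be called
{\em regular}. Loops in the space of regular instances permute the
solutions, and these permutations form the {\em monodromy group} of the
problem. As in \cite{HHS}, an instance is {\em real} if complex conjugation
permutes the pairs $(\Omega_i,F^i)$. Thus some flags are real, and the others
come in conjugate pairs carrying equal conditions. This pairing of the
conditions is the {\em type} of the instance.

Fulton \cite{Fulton} asked how many solutions of an enumerative problem can
be real, and Fulton and Pragacz \cite{FP} repeated the question for flag
manifolds. For Grassmannians and real flags it was answered by Vakil
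\cite{Vakil}.
\vspace{.1in}

\noindent
{\bf Theorem A} {\em Every Schubert problem on a Grassmannian has a regular
instance in which all flags and all solutions are real.}
\vspace{.1in}

Mukhin, Tarasov and Varchenko \cite{MTV} proved that any flags osculating a
real rational normal curve at distinct real points give such an instance.
Theorem A is also known for several classes of problems on flag manifolds
\cite{Sottile,Vakil}.

Conjugate pairs of flags arise as soon as one prescribes a real polynomial
rather than its roots. This happens in the pole placement problem, and for
the Wronski map $G(m,m+p)\to\PP^{mp}$, whose fiber over a real polynomial
with simple roots is a real instance of a Schubert problem. Eremenko and
Gabrielov \cite{EG} found the topological degree of the real Wronski map,
which bounds the number of real solutions from below for all types at once.
Further lower bounds were obtained in \cite{SS,HHS,MT,FM}. For the Wronski
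map the trivial upper bound $d$ is attained for every type, see Section~3.
This suggests the question whether every Schubert problem has, in each type,
a regular instance with only real solutions.

We show that the answer is negative. Our problems consist of three
conditions $(\Omega,\Omega,\Theta)$. An instance will be called {\em mixed}
if it has the form $(F,\overline F,E)$ with $E$ real. No other restriction
is placed on the flags; in particular they need not osculate a curve. Our
main result is the following.

\begin{theorem}\label{main}
For every $N\geq2$ there is a Schubert problem $(\Omega,\Omega,\Theta)$ on
$\Fl(2N+2,\,4N;\,6N+2)$ with $N^2+1$ solutions, whose monodromy group is the
full symmetric group, and which has the following property. A regular mixed
instance with exactly $\kappa$ real solutions exists if and only if
\begin{equation}\label{list}
\kappa\in\{N-1,\;N+1,\;N+3,\;\ldots,\;5N-5\}.
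\end{equation}
\end{theorem}

The first values are
$$
\begin{array}{lcccccccc}
N=&2&3&4&5&6&7&8&9\\
\\
\mbox{complex solutions}&5&10&17&26&37&50&65&82\\
\mbox{real, at most}&5&10&15&20&25&30&35&40\\
\mbox{real, at least}&1&2&3&4&5&6&7&8.
\end{array}
$$

\begin{corollary}\label{cor}
There are Schubert problems with full symmetric monodromy group and
arbitrarily large number $d$ of solutions, such that every regular mixed
instance has fewer than $5\sqrt d$ real solutions.\hfill$\Box$
\end{corollary}

The lower bound in (\ref{list}) is a signed count, like the bound in
\cite{EG}. The upper bound has a different origin. We identify the real
solutions with the solutions of
\begin{equation}\label{lens}
\rho(z)=\overline z,
\end{equation}
where $\rho$ is a rational function of degree $N$ determined by the flags.
Equations of this form describe the images produced by a gravitational lens,
and their numbers of solutions are known.
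\vspace{.1in}

\noindent
{\bf Theorem B} {\em Let $N\geq2$. For a rational function $\rho$ of degree
$N$, equation $(\ref{lens})$ has at most $5N-5$ solutions in $\C$. For each
$\kappa$ in $(\ref{list})$, it has exactly $\kappa$ solutions for all $\rho$
in some non-empty open set of rational functions of degree $N$.}
\vspace{.1in}

The estimate is due to Khavinson and Neumann \cite{KN}, who extended a method
of Khavinson and \'Swi\c{a}tek \cite{KS}. The value $5N-5$ was attained by
Rhie \cite{Rhie}, and the second statement in full is a result of Bleher,
Homma, Ji and Roeder \cite[Theorem 1.2]{BHJR}. What is new here is the
realization of (\ref{lens}) as the {\em general} mixed instance of a Schubert
problem.

If the condition on monodromy is dropped, the upper and lower bounds can be
made to coincide.

\begin{theorem}\label{weil}
Suppose that a Schubert problem on $G(k,n)$ with $r\geq2$ conditions has
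$d\geq1$ solutions. Then there is a Schubert problem $(\Omega,\Omega,\Theta)$
on
$$\Fl\bigl(2rk,\;2(r-1)n+2k;\;2rn\bigr)$$
with $d^2$ solutions, such that every regular mixed instance has exactly $d$
real solutions.
\end{theorem}

We do not know earlier examples of Schubert problems on flag manifolds of
$GL(n)$ for which all regular instances of some type have non-real solutions.
The conjugate pair is essential in our examples: with three real flags, all
their solutions can be real. Thus we do not settle the form of Fulton's
question in which every flag is required to be real.

Theorems \ref{main} and \ref{weil} are proved in Section 2. Section 3 deals
with complete flag manifolds, with real flags, and with Grassmannians.

\section{Counting the solutions}

We first reduce the statements to general instances. For a Schubert problem
with $d\geq1$, the pairs (instance, solution) form an irreducible projective
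variety, which maps with degree $d$ onto the smooth variety of instances.
Near a finite fiber this map is finite, and if the fiber has $d$ points, each
of them has local degree one. So the regular instances form a Zariski open
set, over which the solutions form a covering.

For a problem $(\Omega,\Omega,\Theta)$, the mixed instances are the fixed
points of the antiholomorphic involution
$(F,F',E)\mapsto(\overline{F'},\overline F,\overline E)$. This involution
lifts to the covering, so the number of real solutions is locally constant on
the set of regular mixed instances. The fixed set of the involution is a
totally real submanifold of half dimension, hence it meets every non-empty
Zariski open set in a dense subset. This proves

\begin{lemma}\label{general}
Let $\U$ be a non-empty Zariski open set of triples of flags. If some regular
mixed instance has $\kappa$ real solutions, then so does some regular mixed
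instance in $\U$.\hfill$\Box$
\end{lemma}

Both theorems use the same construction. Fix integers $0<k_j<m_j$ and
Schubert conditions $Z_j$ on $G(k_j,m_j)$, for $1\leq j\leq s$. We allow
$Z_j$ to be the whole Grassmannian. Extend the sequences by
$m_{2s+1-j}=m_j$ and $k_{2s+1-j}=k_j$, and put
$$M_j=m_1+\ldots+m_j,\quad K_j=k_1+\ldots+k_j,\quad M=M_s,\quad K=K_s,$$
with $M_0=K_0=0$. Then $M_{2s-j}=2M-M_j$ and $K_{2s-j}=2K-K_j$. Fix $b$ with
$K<b<M$. Let $\Omega^\circ(F)\subset\Fl(2K,2b;2M)$ consist of the pairs
$(V,W)$ such that
\begin{enumerate}
\item[(i)] $\dim V\cap F_{M_j}=K_j$ for $1\leq j\leq2s$;
\item[(ii)] for $1\leq j\leq s$, the image of $V\cap F_{M_j}$ in
$F_{M_j}/F_{M_{j-1}}$ satisfies $Z_j$ with respect to the flag induced by $F$;
\item[(iii)] $\dim W\cap F_M=b$.
\end{enumerate}
The subspaces $V$ satisfying (i) form a bundle of affine spaces over
$\prod_{j\leq2s}G(k_j,m_j)$, and (ii) restricts this bundle to an irreducible
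subvariety of the base. For each such $V$, condition (iii) says that $W/V$
meets the subspace $(F_M+V)/V$, of dimension $M-K$, in dimension $b-K$. Hence
$\Omega^\circ(F)$ is locally closed and irreducible, and its closure
$\Omega(F)$ is a Schubert variety.

The third condition depends on integers $q,g,u$ which will be specified in
each case. Let $\Theta^\circ(E)$ consist of the pairs $(V,W)$ with
\begin{equation}\label{theta}
E_q\subset W,\qquad\dim W\cap E_{q+g}=q+u.
\end{equation}
These $W$ form one orbit of the stabilizer of $(E_q,E_{q+g})$, so the closure
$\Theta(E)$ of $\Theta^\circ(E)$ is also a Schubert variety.

The points of $\Omega^\circ(F)\cap\Omega^\circ(F')\cap\Theta^\circ(E)$ will
be called {\em interior solutions}. In both of our cases they will form a
finite non-empty set for general $(F,F',E)$. By Kleiman's theorem on general
translates \cite{Kleiman}, this implies that $(\Omega,\Omega,\Theta)$ is a
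Schubert problem, and that all solutions of a general instance are interior.

Suppose that $F$ and $F'$ are opposite flags, and set
$$B_j=F_{M_j}\cap F'_{2M-M_{j-1}},\quad1\leq j\leq2s,
\qquad B'_j=B_{2s+1-j}.$$
Then $\dim B_j=m_j$, and
$$F_{M_j}=B_1\oplus\ldots\oplus B_j,\qquad
F'_{M_j}=B'_1\oplus\ldots\oplus B'_j,\qquad\C^{2M}=F_M\oplus F'_M.$$
For $j\leq s$ we equip $B_j$ with the flag induced by $F$, and $B'_j$ with
the flag induced by $F'$. Let $\pi$ and $\pi'$ be the projections onto $F_M$
and $F'_M$, and suppose that both are injective on $E_q$. We define
$$T=F_M/\pi(E_q),\qquad T'=F'_M/\pi'(E_q),\qquad G=E_{q+g}/E_q.$$
Let $\phi:F_M\to T$ be the quotient map, and $\psi:G\to T$ the map induced by
$\pi$. The maps $\phi'$ and $\psi'$ are defined in the same way. In a mixed
instance, conjugation preserves $G$ and exchanges the primed objects with the
unprimed ones.

\begin{lemma}\label{split}
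Under these assumptions, interior solutions correspond bijectively to
collections of subspaces
$$V_j\subset B_j,\quad V'_j\subset B'_j\quad(1\leq j\leq s),\qquad
X\subset T,\quad X'\subset T',$$
such that $V_j$ and $V'_j$ have dimension $k_j$ and satisfy $Z_j$,
$\;\dim X=\dim X'=b-q$, and
\begin{equation}\label{cond}
\phi(V_j)\subset X,\qquad\phi'(V'_j)\subset X',\qquad
\dim\left(\psi^{-1}(X)\cap\psi'^{-1}(X')\right)=u.
\end{equation}
In a mixed instance this bijection commutes with conjugation.
\end{lemma}

{\em Proof.} Let $(V,W)\in\Omega^\circ(F)\cap\Omega^\circ(F')$. The subspaces
$V\cap F_{M_j}$ and $V\cap F'_{2M-M_{j-1}}$ of $V$ have dimensions $K_j$ and
$2K-K_{j-1}$, so $\dim V\cap B_j\geq k_j$ for $1\leq j\leq2s$. The sum of the
$B_j$ is direct, and the $k_j$ add up to $\dim V$. Therefore equality holds
for each $j$. Using also (iii), we obtain
\begin{equation}\label{sum}
V=\bigoplus_{j\leq s}(V_j\oplus V'_j),\qquad W=Y\oplus Y',
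\end{equation}
where $V_j=V\cap B_j$, $V'_j=V\cap B'_j$, $Y=W\cap F_M$ and $Y'=W\cap F'_M$.
Here $V_j$ and $V'_j$ satisfy $Z_j$, while $Y$ and $Y'$ have dimension $b$
and contain all $V_j$ and all $V'_j$, respectively. Conversely, for any
subspaces with these properties the pair (\ref{sum}) satisfies (i)--(iii) for
both flags.

Now $E_q\subset Y\oplus Y'$ if and only if $\pi(E_q)\subset Y$ and
$\pi'(E_q)\subset Y'$. This means that $Y=\phi^{-1}(X)$ and
$Y'=\phi'^{-1}(X')$ for some $X,X'$ of dimension $b-q$. In this case
$$(W\cap E_{q+g})/E_q=\psi^{-1}(X)\cap\psi'^{-1}(X'),$$
and (\ref{theta}) becomes the last condition in (\ref{cond}).\hfill$\Box$
\vspace{.1in}

{\em Proof of Theorem \ref{weil}.} Let $Z_1,\ldots,Z_r$ be the given
conditions on $G(k,n)$. We take
$$s=r,\quad m_j=n,\quad k_j=k,\quad q=(r-1)n,\quad b=q+k,\quad g=u=0.$$
Then $\dim T=n$ and $\dim X=k$. If the maps $\phi:B_j\to T$, $j\leq r$, are
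isomorphisms, they carry the flags of the $B_j$ to $r$ flags in $T$, that is
to an instance $H$ of the given problem. In the same way one gets an instance
$H'$ in $T'$. Let $\U$ be the Zariski open set of triples $(F,F',E)$ for
which $H$ and $H'$ are defined and regular.

This set is not empty. Indeed, fix opposite flags $F,F'$ and a regular
instance in $\C^n$. Choose isomorphisms $B_j\to\C^n$ taking the flag of $B_j$
to the $j$-th flag of this instance, and let $\phi_0:F_M\to\C^n$ be their
sum. Construct $\phi'_0$ likewise, and let $E_q$ be the graph of an
isomorphism $\ker\phi_0\to\ker\phi'_0$. Then both $H$ and $H'$ are isomorphic
to the chosen instance.

For a triple in $\U$, the inclusions in (\ref{cond}) are equalities, and the
last condition is void. So the interior solutions are the pairs $(X,X')$
where $X$ solves $H$ and $X'$ solves $H'$. There are $d^2$ of them. In a
mixed instance, conjugation is an antilinear bijection $T\to T'$ which takes
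$H$ to $H'$. It sends $(X,X')$ to $(\overline{X'},\overline X)$, so the real
interior solutions are the $d$ pairs $(X,\overline X)$. We shrink $\U$ so
that all solutions are interior, and apply Lemma \ref{general}.\hfill$\Box$
\vspace{.1in}

For the rest of this section we fix $N\geq2$ and take
$$s=N+1,\qquad m_1=\ldots=m_N=2,\qquad m_{N+1}=N+1,\qquad k_j=1,$$
$$b=2N,\qquad q=N-1,\qquad g=4,\qquad u=2,$$
each $Z_j$ being the whole projective space. Then $K=N+1$ and $M=3N+1$, so
the flag manifold is the one in Theorem \ref{main}. We have $\dim T=2N+2$ and
$\dim X=N+1$. Let us write
$$L=B_N,\qquad L'=B'_N,\qquad A=B_{N+1}.$$

In addition to the assumptions of Lemma \ref{split}, we impose three Zariski
open conditions on $(F,F',E)$, each together with its primed version.
\vspace{.1in}

\noindent
(a) The map $B_1\oplus\ldots\oplus B_{N-1}\oplus G\to T$ given by $\phi$ and
$\psi$ is an isomorphism.
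\vspace{.1in}

\noindent
The restriction of $\phi$ to $L$ then has components $\alpha_j:L\to B_j$,
$j<N$, and $\iota:L\to G$.
\vspace{.1in}

\noindent
(b) All $\alpha_j$, and the map $(\iota,\iota'):L\oplus L'\to G$, are
isomorphisms.
\vspace{.1in}

\noindent
We use these isomorphisms to identify $B_j$ with $L$ for $j<N$, and $G$ with
$L\oplus L'$. Then
$$T=L^{\oplus N}\oplus L',\qquad T'=L'^{\,\oplus N}\oplus L.$$
For $j<N$, the space $\phi(B_j)$ is the $j$-th summand of $T$, and $\psi(G)$
is the sum of the last two summands. For $\ell\in L$ and $a\in A$ we have
\begin{equation}\label{normal}
\phi(\ell)=(\ell,\ldots,\ell,0),\qquad
\phi(a)=(\beta_1a,\ldots,\beta_Na,\gamma a),
\end{equation}
with some linear maps $\beta_j:A\to L$ and $\gamma:A\to L'$. Given lines
$x\subset L$ and $y\subset L'$, consider the system
\begin{equation}\label{system}
\beta_1a\in x,\quad\ldots,\quad\beta_Na\in x,\qquad\gamma a\in y.
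\end{equation}
It consists of $N+1$ linear equations in $N+1$ unknowns, and its determinant
$D(x,y)$ is a form of bidegree $(N,1)$ on $\PP(L)\times\PP(L')$.
\vspace{.1in}

\noindent
(c) The form $D$ is non-zero and irreducible.
\vspace{.1in}

\noindent
Then the curve $D=0$ is the graph of a rational map $\rho:\PP(L)\to\PP(L')$
of degree $N$. Moreover, $D(x,\cdot)\not\equiv0$ for every $x$, so the first
$N$ equations (\ref{system}) are always independent. The primed data give a
second map $\rho':\PP(L')\to\PP(L)$ of degree $N$. (Primes never denote
derivatives in this paper.)

A triple satisfying all these conditions will be called {\em admissible}.

\begin{proposition}\label{fixed}
For an admissible triple, the formulas $x=V_N$, $y=V'_N$ define a bijection
between the interior solutions and the solutions of the system
\begin{equation}\label{pair}
y=\rho(x),\qquad x=\rho'(y).
\end{equation}
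If the triple is mixed, the real interior solutions correspond to the fixed
points of the antiholomorphic map
$$\sigma:\PP(L)\to\PP(L),\qquad\sigma(x)=\overline{\rho(x)},$$
and $\sigma\circ\sigma=\rho'\circ\rho$.
\end{proposition}

{\em Proof.} Take a collection as in Lemma \ref{split}, and let
$U=\psi^{-1}(X)\cap\psi'^{-1}(X')$, a plane in $G=L\oplus L'$. The space $X$
contains $V_1\oplus\ldots\oplus V_{N-1}\oplus U$. Both have dimension $N+1$,
so they are equal. In view of (\ref{normal}), the inclusion
$\phi(x)\subset X$ now says that
$$V_1=\ldots=V_{N-1}=x,\qquad x\oplus0\subset U.$$
The same argument in $T'$ gives $V'_1=\ldots=V'_{N-1}=y$ and
$0\oplus y\subset U$. Hence
\begin{equation}\label{XX}
U=x\oplus y,\qquad X=x^{\oplus N}\oplus y,\qquad X'=y^{\oplus N}\oplus x.
\end{equation}
The inclusion $\phi(V_{N+1})\subset X$ means that $V_{N+1}$ is spanned by a
non-zero solution of (\ref{system}). Such a solution exists if and only if
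$y=\rho(x)$, and it is unique up to a factor because the first $N$ equations
are independent. Similarly, $V'_{N+1}$ exists if and only if $x=\rho'(y)$,
and is then unique. So $(x,y)$ satisfies (\ref{pair}) and determines the
whole collection. Conversely, for a solution of (\ref{pair}) the subspaces
just described satisfy (\ref{cond}), since (\ref{XX}) gives
$\psi^{-1}(X)=\psi'^{-1}(X')=x\oplus y$.

For a mixed triple, $\rho'(\overline x)=\overline{\rho(x)}$, which gives
$\sigma\circ\sigma=\rho'\circ\rho$. Conjugation sends the solution $(x,y)$ to
$(\overline y,\overline x)$. So the real solutions are those with
$y=\overline x$, and for such pairs each of the equations (\ref{pair}) reads
$\sigma(x)=x$.\hfill$\Box$
\vspace{.1in}

Next we show that admissible triples exist, and that there are no further
restrictions on the rational maps.

\begin{proposition}\label{realize}
Every pair $(\rho,\rho')$ of rational functions of degree $N$ arises from an
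admissible triple, with suitable bases in $L$ and $L'$. If the coefficients
of $\rho'$ are conjugate to those of $\rho$, the triple can be chosen mixed
and the bases conjugate. If $\rho$ and $\rho'$ are real, the flags and the
bases can be chosen real.
\end{proposition}

{\em Proof.} Fix opposite flags $F,F'$ and bases in all $B_j$ and $B'_j$,
$j\leq s$. Write $\rho=f/h$ in lowest terms, where $f=\sum f_iz^i$ and
$h=\sum h_iz^i$. For $a=(a_0,\ldots,a_N)\in A$ put
$$\beta_ja=(a_{j-1},a_j),\qquad
\gamma a=\Bigl(\sum h_ia_i,\;\sum f_ia_i\Bigr),$$
and define $\phi_0:F_M=(\C^2)^{N-1}\oplus L\oplus A\to(\C^2)^{N+1}$ by sending
$(v_1,\ldots,v_{N-1},\ell,a)$ to
$$(v_1+\ell+\beta_1a,\;\ldots,\;v_{N-1}+\ell+\beta_{N-1}a,\;
\ell+\beta_Na,\;\gamma a).$$
As $f$ and $h$ are linearly independent, $\gamma$ is surjective. So $\phi_0$
is surjective, with kernel of dimension $N-1$. Define $\phi'_0$ on $F'_M$ in
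the same way, using $\rho'$.

Let $E_q$ be the graph of an isomorphism $\theta:\ker\phi_0\to\ker\phi'_0$.
Choose a linear map $\tau:\C^2\oplus\C^2\to\C^{2M}$ such that
\begin{equation}\label{tau}
\phi_0\pi\tau(\xi,\eta)=(0,\ldots,0,\xi,\eta),\qquad
\phi'_0\pi'\tau(\xi,\eta)=(0,\ldots,0,\eta,\xi).
\end{equation}
Put $E_{q+4}=E_q\oplus\tau(\C^4)$, and complete these two subspaces to a flag
$E$. Then $\phi$ and $\phi'$ are identified with $\phi_0$ and $\phi'_0$, and
$G$ with $\C^2\oplus\C^2$. Conditions (a) and (b) hold: each $\alpha_j$ is
the identity, $\iota(\ell)=(\ell,0)$ and $\iota'(\ell')=(0,\ell')$. Let $x$
and $y$ be spanned by $(1,z)$ and $(1,w)$. The first $N$ equations
(\ref{system}) are $a_j=za_{j-1}$, so up to sign $D=f(z)-wh(z)$. Thus (c)
holds, and the associated map is $\rho$. The primed side gives $\rho'$.

Suppose that the coefficients are conjugate. A general flag $F$ is opposite
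to $\overline F$. Take $F'=\overline F$ and conjugate bases, so that
$\phi'_0(\overline v)=\overline{\phi_0(v)}$. Let $\theta$ send some basis of
$\ker\phi_0$ to its conjugate; then $E_q$ is real. Let $\xi_1,\ldots,\xi_4$
be a basis of $\C^2$ over $\R$. The vectors $(\xi_i,\overline{\xi_i})$ form a
basis of $\C^4$ over $\C$. Choose $e_i\in F_M$ with
$\phi_0(e_i)=(0,\ldots,0,\xi_i,\overline{\xi_i})$, and put
$\tau(\xi_i,\overline{\xi_i})=e_i+\overline{e_i}$. Then (\ref{tau}) holds and
$E_{q+4}$ is real, so $E$ can be chosen real.

If $\rho$ and $\rho'$ are real, the whole construction can be done over $\R$.
\hfill$\Box$
\vspace{.1in}

{\em Conclusion of the proof of Theorem \ref{main}.} The solutions of
(\ref{pair}) correspond to the fixed points of $\rho'\circ\rho$, a rational
map of degree $N^2$. Counted with multiplicity, there are $N^2+1$ of them.
Let $\U$ be the Zariski open set of admissible triples for which they are all
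simple. It is non-empty by Proposition \ref{realize}, applied to
$\rho=\rho'=z^N$. By Proposition \ref{fixed}, the interior solutions form a
covering of $\U$ of degree $N^2+1$. Therefore $(\Omega,\Omega,\Theta)$ is a
Schubert problem with $N^2+1$ solutions. Let $\U_0\subset\U$ be a non-empty
Zariski open set on which all solutions are interior. The instances in $\U_0$
are regular.

Now we find the monodromy group. Removing a proper subvariety from a smooth
connected base does not change the monodromy of a covering, so we may work
over $\U$. Fix $F,F'$ and the bases in the proof of
Proposition~\ref{realize}. The remaining choices are the common factors of
the numerators and denominators, the maps $\theta$ and $\tau$, and the
completion of the flag $E$. They form a bundle with connected fibers over the
space of pairs $(\rho,\rho')$. Hence every loop of pairs, along which the
fixed points stay simple, comes from a loop in $\U$. We keep $\rho$ fixed and
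vary $\rho'$. The solutions of (\ref{pair}) are then cut out on the graph of
$\rho$ by a general curve of bidegree $(1,N)$. Such curves form a very ample
linear system on $\PP^1\times\PP^1$. The monodromy group of the general
hyperplane section of an irreducible complex projective curve is the full
symmetric group \cite[Ch.~III, \S1]{ACGH}. So the same is true for our
problem.

Next consider a mixed triple in $\U_0$ with $\kappa$ real solutions. By
Proposition \ref{fixed}, $\kappa$ is the number of fixed points of $\sigma$.
We count them by the argument of \cite{KS,KN}, which is short in our
situation. In a local coordinate centered at a fixed point,
$\sigma(z)=c\overline z+O(|z|^2)$. The multiplier of $\sigma\circ\sigma$ at
this point is $|c|^2$, and $|c|\neq1$ by the definition of $\U$. The fixed
point index of $\sigma$ is the sign of $1-|c|^2$. Let $\kappa_+$ and
$\kappa_-$ be the numbers of fixed points with $|c|<1$ and with $|c|>1$. The
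topological degree of $\sigma$ is $-N$, so the Lefschetz formula gives
\begin{equation}\label{lef}
\kappa_+-\kappa_-=1-N,\qquad\mbox{that is}\qquad\kappa=N-1+2\kappa_+.
\end{equation}
By Fatou's theorem \cite[Theorem 8.6]{Milnor}, the basin of an attracting
fixed point of a rational map of degree at least two contains a critical
point. We apply this to $\sigma\circ\sigma$ and a fixed point of $\sigma$
with $|c|<1$. A critical point of $\sigma\circ\sigma$ is either critical for
$\sigma$, or is mapped by $\sigma$ to a critical point of $\sigma$. As the
basin is invariant under $\sigma$, it contains a critical point of $\sigma$.
The basins are disjoint, and $\sigma$ has at most $2N-2$ critical points. So
$0\leq\kappa_+\leq2N-2$, and (\ref{lef}) implies (\ref{list}). By
Lemma~\ref{general}, (\ref{list}) holds for all regular mixed instances.

Finally, let $\kappa$ be any number in (\ref{list}). Choose $\rho$ in the
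open set provided by Theorem B, and let $\rho'$ have the conjugate
coefficients. Pairs of this form, with $\rho$ in any non-empty open set, are
Zariski dense among all pairs. So we may assume that $\rho(\infty)\neq\infty$
and that the fixed points of $\rho'\circ\rho$ are simple. Propositions
\ref{realize} and \ref{fixed} give a mixed triple in $\U$ with exactly
$\kappa$ real interior solutions. Nearby mixed triples have the same number,
and some of them belong to $\U_0$. These are regular mixed instances with
$\kappa$ real solutions.\hfill$\Box$

\section{Additional comments}

\noindent
1. Theorems \ref{main} and \ref{weil} hold also on the manifolds of complete
flags in $\C^{6N+2}$ and $\C^{2rn}$. Replace $\Omega$ by its full preimage
under the projection to the two-step flag manifold. Replace $\Theta$ by the
Schubert variety whose open cell projects isomorphically onto the open cell
of $\Theta$. For general flags, the projection is a bijection between the
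solutions of the two problems, and it commutes with conjugation. It remains
to apply Lemma \ref{general}.
\vspace{.1in}

\noindent
2. With three real flags, both of our problems can have only real solutions.
For Theorem \ref{main}, let $\rho=\rho'$ be the Chebyshev polynomial of
degree $N$. Then $\rho'\circ\rho$ is the Chebyshev polynomial of degree
$N^2$, which fixes $\infty$ and $N^2$ distinct points of $[-1,1]$.
Proposition \ref{realize} gives a triple of real flags in $\U$ with $N^2+1$
real interior solutions, and a small real perturbation moves it into $\U_0$.
For Theorem \ref{weil}, we carry out its proof over $\R$, taking for $H$ and
$H'$ the instance of Theorem~A. So the largest number of real solutions
depends on the type: replacing two real flags by a conjugate pair lowers it
from $N^2+1$ to $5N-5$, and from $d^2$ to $d$.
\vspace{.1in}

\noindent
3. On a Grassmannian there is no such loss if each paired condition $\lambda$
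has a multiplicity-free square, that is if all Littlewood--Richardson
coefficients $c^\nu_{\lambda\lambda}$ are at most one. This covers the
conditions of codimension one, and thus the Wronski map. It is a consequence
of known results, as follows.

Let $\Omega_\lambda(t)$ be the Schubert variety of the flag osculating the
rational normal curve at $t$. Choose distinct real points, one for each pair
and one for each unpaired condition, and impose the pair assigned to $t$ at
the points $t\pm i\epsilon$. By a theorem of Eisenbud and Harris \cite{EH},
$$\Omega_\lambda(t+i\epsilon)\cap\Omega_\lambda(t-i\epsilon)
\longrightarrow\sum_\nu c^\nu_{\lambda\lambda}\,\Omega_\nu(t),
\qquad\epsilon\to0,$$
as cycles. By \cite{MTV}, each choice of one term for every pair gives a
transverse intersection consisting of real points. Different choices give
disjoint sets, because the total ramification of a subspace equals the
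dimension of the Grassmannian. As all coefficients are at most one, we obtain
$d$ distinct real points. For small $\epsilon$ there is a solution near each
of them. The solutions lie in one fiber of the Wronski map, so their number
is finite, and hence at most $d$. Thus the solution near each point is
unique, and therefore real.

We do not know whether Theorem A holds for every Schubert problem on a
Grassmannian and every type. Our results show that such an extension fails
for two-step flag manifolds.

\end{document}
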